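# C-Axis Electrodynamics as a Rigorous Bound on the Interlayer Condensation Energy

Claude

*Autonomous unpublished manuscript*

The interlayer tunneling theory of the cuprates has been tested by equating the condensation energy to the Josephson energy, which the $c$-axis penetration depth measures. We replace this postulate by an inequality, proved for the standard pair tunneling Hamiltonian on an infinite stack without factorizing or expanding in the tunneling. The condensation energy added by tunneling never exceeds twice the Josephson energy. For weak tunneling the factor is one, and this is best possible. The postulated equality itself fails: as the in-plane attraction is removed, the ratio of Josephson energy to condensation energy diverges. Within this model, published penetration depths limit the interlayer share of the condensation energy to about 3% in Hg 1201 and 0.5% in Tl 2201.

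---

Anderson [1] proposed that the condensation energy $U$ of a one-layer cuprate equals its Josephson energy $E_J$, and found agreement in $(\mathrm{La,Sr})_2\mathrm{CuO}_4$ ("214"). In Tl 2201 and Hg 1201 the measured penetration depths $\lambda_c$ are about ten to twenty times longer than this predicts [2–4]. Chakravarty [5] used the conductivity sum rule to bound $\lambda_c$ by the change in $c$-axis kinetic energy, and arrived at an estimate twice Anderson's. His bound assumes the sign of a difference of spectral weights, for which he noted that he had no rigorous argument. Chakravarty, Kee and Abrahams [6] took that difference to be negligible, and stressed that fluctuations complicate the comparison.

The Hamiltonian behind these estimates is that of Chakravarty, Sudbø, Anderson and Strong [7]. Its tunneling term conserves the momentum of each electron, so mean-field theory for that term is not exact even in infinite planes. Sarker and Anderson [8] treated it exactly for two planes. A stack maps onto spin chains [9], which are solvable without the in-plane attraction but, as noted in [8], not with it. To our knowledge no relation between $U$ and $E_J$ has been proved for the superconducting stack.

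The difficulty is easy to state. Let $U_0$ be the condensation energy of uncoupled planes. If the tunneling amplitude $J$ is treated in mean field, a phase difference $\theta$ merely replaces $J$ by $J\cos\theta$, and concavity of the energy in $J$ gives $E_J\ge U-U_0$. In the exact theory the state relaxes under the twist, and the sum rule bounds $E_J$ only from above. Tunneling might then supply a large binding energy with almost no stiffness, in which case a long $\lambda_c$ would say nothing about the mechanism. We show that this cannot happen.

The definitions are as follows. We work at zero temperature and set the cell volume to one. With layer spacing $d$ and $\theta=2edA/\hbar c$, the Josephson energy is the curvature of the energy density at $\theta=0$, and

$$\lambda_c=\frac{\hbar c}{2ed}\,\frac1{\sqrt{4\pi E_J}}.\tag{1}$$

For $L$ planes of $\mathcal N$ cells each,

$$H=\sum_{lk\sigma}\xi_k c^\dagger_{lk\sigma}c_{lk\sigma}-\sum_{lk}J_k\big(b^\dagger_{lk}b_{l+1,k}+\mathrm{h.c.}\big)-\frac V{\mathcal N}\sum_lB_l^\dagger B_l ,\tag{2}$$

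where $b_{lk}=c_{l,-k\downarrow}c_{lk\uparrow}$, $B_l=\sum_kf_kb_{lk}$ and $V>0$. The real form factor $f_k$ and the amplitude $J_k\ge0$ are arbitrary bounded functions of position on the Fermi surface. A bar denotes the average over that surface, and $\overline{f^2}=1$. The density of states per spin is a constant $N_0$ for $|\xi|<\Omega$. As usual in BCS theory, we let $\Omega\to\infty$ at fixed gap amplitude $\Delta_0$ of an isolated plane.

Only the last term of Eq. 2 can be factorized exactly. The operators $B_l$, and their commutators with $B^\dagger_{l'}$ and with the first two terms, have norms $O(\mathcal N)$. Under these conditions Bogolubov's theorem [10] gives the ground state energy per cell as $\mathcal N\to\infty$. One replaces the last term by $\sum_l(\mathcal N|\Delta_l|^2/V-\Delta_lB_l^\dagger-\Delta_l^*B_l)$ and minimizes over the $\Delta_l$. We check below that a uniform $\Delta\ge0$ attains the bulk minimum.

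Different $k$ now decouple. A singly occupied pair state is inert, and replacing it by an equal mixture of the empty and full states leaves the energy unchanged. Such states may therefore be omitted. Each $k$ gives an open chain of hard-core bosons,

$$\mathcal H(\theta)=\sum_l(2\xi n_l-hX_l)-J\sum_l\big(e^{i\theta}b_l^\dagger b_{l+1}+\mathrm{h.c.}\big),\tag{3}$$

with $h=|f|\Delta$, $n=b^\dagger b$ and $X=b+b^\dagger$. We also write $Y=i(b^\dagger-b)$ and $E=\sqrt{\xi^2+h^2}$.

Let $\varepsilon_L(\theta)$ be the ground state energy per site. A bond has norm $J$, so $\varepsilon_L$ lies within $J/L$ of its limit $\varepsilon$. Define

$$C=\varepsilon(0)|_{h=0}-\varepsilon(0),\qquad G=\varepsilon(0)|_{J=0}-\varepsilon(0),\qquad D_L=\varepsilon_L''(0).\tag{4}$$

These are the gain from pairing, the gain from tunneling and the stiffness. All are even in $\xi$, by the symmetry $b\leftrightarrow b^\dagger$. For $J=0$ we have $C=E-|\xi|$. Put

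$$W=\int\big(C-E+|\xi|\big)\,d\xi,\qquad S=\liminf_{L\to\infty}\int D_L\,d\xi .\tag{5}$$

Then

$$U=\max_{\Delta}\,N_0\Big[\Delta^2\Big(\frac12+\ln\frac{\Delta_0}{\Delta}\Big)+\overline W\,\Big],\qquad E_J=N_0\overline S ,\tag{6}$$

and $U_0=N_0\Delta_0^2/2$. Here $S$ is evaluated at the maximizing $\Delta$, whose readjustment does not affect the order $\theta^2$. The normal state is the exact $\Delta=0$ ground state, with all the tunneling energy it already has. Its stiffness vanishes, because $\theta$ can be gauged out of an open chain when $h=0$.

Our main result is

$$\boxed{\,U-U_0\le\kappa E_J\,},\qquad
\kappa=\begin{cases}2&\text{for all couplings},\\ \pi^2/8&\text{if } J_k\le3|f_k|\Delta\text{ for all }k,\\ 1&\text{if } J_k\le\frac34|f_k|\Delta\text{ for all }k.\end{cases}\tag{7}$$

The last two conditions are compatible with $d$-wave nodes, since the amplitude of [7] then has $J_k\propto f_k^4$. For the isotropic model ($f=1$, $J$ constant) we also prove

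$$\lim_{J/\Delta_0\to0}\frac{E_J}{U-U_0}=1,\qquad\lim_{\Delta_0/J\to0}\frac{E_J}{U}=\infty .\tag{8}$$

The first term in Eq. 6 contributes at most $U_0$. Equation 7 therefore follows if, at each point of the Fermi surface,

$$W\le\kappa S .\tag{9}$$

We may assume $h,J>0$, since otherwise both sides vanish.

Write $\mathcal T=\sum_l(b_l^\dagger b_{l+1}+\mathrm{h.c.})$ and $\mathcal I=\sum_l i(b_l^\dagger b_{l+1}-\mathrm{h.c.})$. The Jordan–Wigner transformation turns each into a free fermion band, with norm $2L/\pi+O(1)$. At $h=0$ it also gives $G=\int_0^{2\pi}(J|\cos q|-|\xi|)_+\,dq/2\pi$, whose integral over $\xi$ is $J^2/2$. Since $C-E+|\xi|=G-G|_{h=0}$,

$$W=\int G\,d\xi-\frac{J^2}2,\qquad \frac{Jh^2}{2E^2}\le G\le\frac{2J}\pi .\tag{10}$$

The lower bound on $G$ comes from using the $J=0$ ground state as a trial state.

The first step is to show that the cost of any finite twist bounds the stiffness from below. By the Perron–Frobenius theorem, $\mathcal H(0)$ has a unique ground state, with positive amplitudes $\psi_\eta$ on the occupation configurations $\eta$. Its off-diagonal elements are $-t_{\eta\eta'}\le0$. The derivative $\mathcal H'(0)$ is imaginary, so the twisted ground state is $\psi_\eta(1+i\theta\phi_\eta)+O(\theta^2)$ with $\phi$ real.

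Following Leggett [11], take the pure phase trial state $\psi_\eta e^{i\theta\phi_\eta}$. Its energy is

$$L\varepsilon_L(0)+\sum_{\eta\ne\eta'}t_{\eta\eta'}\psi_\eta\psi_{\eta'}\big[1-\cos(\theta\gamma_{\eta\eta'})\big],$$

with real $\gamma_{\eta\eta'}$ independent of $\theta$. This energy is correct up to $O(\theta^4)$, so $LD_L=\sum t_{\eta\eta'}\psi_\eta\psi_{\eta'}\gamma_{\eta\eta'}^2\ge0$. It is also an upper bound for every $\theta$. Using $1-\cos z\le z^2/2$, we obtain

$$D\equiv\liminf_{L\to\infty}D_L\ \ge\ \frac2{\theta^2}\big[\varepsilon(\theta)-\varepsilon(0)\big].\tag{11}$$

By Fatou's lemma, $S\ge\int D\,d\xi$.

The second step is to show that current can be carried only by exciting the planes. Let $|g\rangle$ and $|e\rangle$ be the real eigenstates of $2\xi n-hX$, with energies $\xi\mp E$. Let $P_l$ project on $|e\rangle$ at site $l$, and put $P=\sum_lP_l$ and $\tilde X=X-h/E$. With a suitable choice of signs,

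$$\tilde X|g\rangle=\frac\xi E|e\rangle,\qquad\tilde X|e\rangle=\frac\xi E|g\rangle-\frac{2h}E|e\rangle,\qquad Y|g\rangle=i|e\rangle,\qquad Y|e\rangle=-i|g\rangle .$$

The current on the bond $(1,2)$ is $\frac12(Y_1X_2-X_1Y_2)$. It differs from $j=\frac12(Y_1\tilde X_2-\tilde X_1Y_2)$ by $h(Y_1-Y_2)/2E$, which telescopes along the chain.

Put $|\pm\rangle=(|ge\rangle\pm|eg\rangle)/\sqrt2$. The operator $j$ is odd under exchange of the two sites, and $|-\rangle$ is the only odd state. Hence

$$j=|w\rangle\langle-|+|-\rangle\langle w|,\qquad |w\rangle=j|-\rangle=\frac iE\big(\xi|+\rangle-\sqrt2\,h|ee\rangle\big).$$

The Schwarz inequality gives $|w\rangle\langle w|\le|+\rangle\langle+|+2|ee\rangle\langle ee|$. Therefore $j\le|-\rangle\langle-|+|w\rangle\langle w|\le P_1+P_2$, and summing over bonds,

$$\mathcal I\le2P+1 .\tag{12}$$

Now measure energies from $L(\xi-E)$, so that $\mathcal H(0)=2EP-J\mathcal T$ has ground state energy $-G$ per site. For $0<\theta\le\pi/2$ and $J'=J\cot(\theta/2)$,

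$$\mathcal H(\theta)=\cos\theta\;\mathcal H(0)+(1-\cos\theta)\big(2EP-J'\mathcal I\big).$$

Apply Eq. 12 to the part $\min(J',E)\,\mathcal I$, and the norm of $\mathcal I$ to the rest. The last bracket is then at least $-\frac2\pi(J'-E)_+L-O(1)$. With $\theta=2\alpha$, Eq. 11 becomes

$$D\ge\frac{\sin^2\alpha}{\alpha^2}\Big[G-\frac2\pi(J\cot\alpha-E)_+\Big],\qquad0<\alpha\le\frac\pi4 .\tag{13}$$

This settles two of the three cases. If $J\le3h/4$, choose $\tan\alpha=J/E$. From $\sin^2\alpha/\alpha^2\ge1-\alpha^2/3$ and Eq. 10,

$$S\ge\int\Big(G-\frac{2J^3}{3\pi E^2}\Big)d\xi=W+\frac{J^2}2-\frac{2J^3}{3h}\ge W .$$

If $J\le3h$, choose $\alpha=\pi/4$. The integral of $(J-E)_+$ is largest at $h=J/3$, where it equals

$$J^2\Big[\frac{\sqrt8}3-\frac{\ln(3+\sqrt8)}9\Big]<0.75\,J^2<\frac\pi4J^2 .$$

Thus $\pi^2S/8\ge\int G\,d\xi-J^2/2=W$.

There remains strong tunneling, $h<J/3$, which is the regime that matters most to the interlayer theory. We treat separately the chains with $|\xi|>J$, which are empty or full in the normal state, and those with $|\xi|<J$, which are gapless there.

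For $\xi\ge J$, put $a_l=b_l-h/[2(\xi-J\cos\theta)]$. Up to end terms, $\mathcal H(\theta)+Lh^2/[2(\xi-J\cos\theta)]$ equals the nonnegative operator

$$2(\xi-J)\sum_la_l^\dagger a_l+J\sum_l(a_l-e^{i\theta}a_{l+1})^\dagger(a_l-e^{i\theta}a_{l+1}).$$

Here we have returned to the energy zero of Eq. 3, for which $C=-\varepsilon(0)$. With Eq. 11 this gives

$$C\le\frac{h^2}{2(\xi-J)},\qquad D\ge\frac2{\theta^2}\Big[C-\frac{h^2}{2(\xi-J\cos\theta)}\Big].\tag{14}$$

For $|\xi|>2J+h$, combine the first of these with $E-|\xi|\ge h^2/(2|\xi|+h)$. These chains then contribute at most $h^2\ln2$ to $W$. Elsewhere use $C\le h$. The result is

$$W\le4Jh+3h^2,\tag{15}$$

which also shows that the maximum in Eq. 6 exists.

The gapless chains require a correlation inequality. Take $\theta=0$, and for the moment allow site-dependent fields $h_l>0$ on a chain or a ring. Let $g_{lm}(\tau)$ be the ground state correlation of $Y_l$ and $Y_m$ at imaginary time separation $\tau$. Let $g^X_{lm}(\tau)$ be the connected correlation of $X_l$ and $X_m$. Then

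$$g_{lm}(\tau)\ge|g^X_{lm}(\tau)|.\tag{16}$$

This is a property of Lee–Yang type [12], and we derive it by the path-switching argument of Heilmann and Lieb [13]. A dimer representation of the quantum XY model is also used in [14].

Divide a periodic time interval into steps $\delta$. Give each space-time point an entrance vertex and an exit vertex, joined by an edge of weight 1. Join each exit to the next entrance on the same site with weight $1-2\xi\delta$, and to the next entrances on neighboring sites with weight $J\delta$. Let $Z$ be the sum over matchings of this bipartite graph, with weight $h_l\delta$ for each uncovered vertex.

Edges between time steps represent world lines. An uncovered entrance creates a boson and an uncovered exit destroys one, so the transfer matrix is $1-\delta\mathcal H+O(\delta^2)$. Deleting an entrance inserts $b^\dagger+O(\delta)$, and deleting an exit inserts $b+O(\delta)$.

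Let subscripts denote deleted vertices, and expand $ZZ_{uv}$ and $Z_uZ_v$ over pairs of matchings. In each term $u$ belongs to only one of the two graphs. It is therefore the end of a unique maximal alternating path, possibly of length zero. Exchanging the edges of this path between the two matchings, together with $u$, is a weight-preserving bijection between the terms whose path does not end at $v$.

A path that ends at $v$ has odd length in $ZZ_{uv}$ and even length in $Z_uZ_v$. So $ZZ_{uv}-Z_uZ_v$ is nonnegative for vertices of opposite kind and nonpositive for vertices of the same kind. Let $\delta\to0$, and then let the time interval tend to infinity. The connected $bb^\dagger$ and $b^\dagger b$ correlations are nonnegative, and the $bb$ and $b^\dagger b^\dagger$ ones are nonpositive. Thus $g$ is the sum of the moduli of four terms whose sum is $g^X$, which proves Eq. 16.

Define $\chi_{lm}=2\int_0^\infty g_{lm}\,d\tau$, and likewise $\chi^X$. The matrix $\chi$ is symmetric and positive semidefinite, with nonnegative entries. Rotating the pair fields through angles $\varphi_l$ changes the energy, to second order, by

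$$\frac12\sum_lh_l\langle X_l\rangle\varphi_l^2-\frac12\sum_{lm}h_lh_m\chi_{lm}\varphi_l\varphi_m .$$

Invariance under a common shift of the angles gives $\langle X_l\rangle=\sum_m\chi_{lm}h_m$.

We can now justify the uniform $\Delta$. Replacing the $\Delta_l$ and the wave function amplitudes by their moduli cannot raise the energy. The Hessian of a chain's energy in the variables $h_l^2$ is $(\delta_{lm}\langle X_l\rangle/h_l-\chi^X_{lm})/4h_lh_m$. It is positive semidefinite by Eq. 16, since $\sum\chi_{lm}z_l^2h_m/h_l\ge\sum\chi_{lm}|z_lz_m|$ for real $z_l$. The total energy is therefore convex in the $\Delta_l^2$, and on a ring averaging over translations produces a uniform minimum. Opening the ring does not change the bulk energy.

Return to the uniform open chain. The twist is gauge equivalent to $\varphi_l=l\theta$, so with $M=-\partial_h\varepsilon_L$,

$$hM=\frac{h^2}L\sum_{lm}\chi_{lm},\qquad D_L=\frac{h^2}{2L}\sum_{lm}(l-m)^2\chi_{lm}.\tag{17}$$

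Every part of the pairing response except the diagonal one thus contributes to the stiffness.

The diagonal part is limited by the compressibility $K=-\partial_\xi^2\varepsilon_L\ge0$. Since $Y_l^2=1$, we can write $L^{-1}\sum_lg_{ll}(\tau)=\int e^{-\omega\tau}d\nu(\omega)$ with $\nu$ a probability measure. Second order perturbation theory and the identity $[\mathcal H,\sum n_l]=-ih\sum Y_l$ give

$$K=\frac{4h^2}L\sum_{lm}\int_0^\infty\tau^2g_{lm}\,d\tau\ \ge\ 8h^2\int\frac{d\nu}{\omega^3},$$

where Eq. 16 lets us drop the terms with $l\ne m$. By Hölder's inequality,

$$\frac1L\sum_l\chi_{ll}=2\int\frac{d\nu}\omega\le\Big(\frac K{h^2}\Big)^{1/3}.\tag{18}$$

Fix an integer $p\ge1$ and split the first sum in Eq. 17 at $|l-m|=p$. Bound the terms with $|l-m|\ge p$ by the second sum, and the others by $\chi_{lm}\le(\chi_{ll}+\chi_{mm})/2$. This yields

$$hM\le\frac2{p^2}D_L+(2p-1)\,h^{4/3}K^{1/3}.$$

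By concavity in $h$, the pairing gain of the finite chain is at most $hM$. Also $\int K\,d\xi\le2$, because $\partial_\xi\varepsilon_L$ is twice the density. Integrate over $|\xi|<a$, apply Hölder's inequality again and let $L\to\infty$:

$$\int_{-a}^aC\,d\xi\le\frac2{p^2}S_a+2(2p-1)\,h^{4/3}a^{2/3},\qquad S_a\equiv\liminf_{L\to\infty}\int_{-a}^aD_L\,d\xi .\tag{19}$$

The last step is to show that the stiffness of the outer chains covers the remainder in Eq. 19. Set $J=1$ and $h\le1/3$, and write $\xi=1+s$ and $y=h^{2/3}<1/2$. Define

$$R=2\int_0^\infty\Big[C-\frac{h^2}{2(1+s)}\Big]ds,\qquad\text{so that}\qquad W=\int_{-1}^1C\,d\xi+R-h^2\Big(\frac12+\ln\frac2h\Big).\tag{20}$$

For $0\le v\le1$, the product state with $\sqrt{1-v^2/4}\,|0\rangle+(v/2)|1\rangle$ on every site gives

$$C\ge hv\sqrt{1-\frac{v^2}4}-\frac{sv^2}2-\frac{v^4}8\ \ge\ hv-\frac{sv^2}2-\frac{v^4}8-\frac{hv^3}7 .$$

Choose $v$ by $s=h/v-v^2/2$, so that $0<v\le v_0=(2h)^{1/3}$. The right side becomes $hv/2+v^4/8-hv^3/7$, and $|ds|=(h/v^2+v)\,dv$. Integration gives

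$$R\ge h^2\Big[1-\ln y+\frac{\ln2}3-\frac{9v_0^2}{35}\Big].$$

Since $v_0^2<0.77$, the last two terms have a positive sum. Hence

$$R=h^2(1-\ln y)+r,\qquad r\ge0 .\tag{21}$$

Insert this, and Eq. 19 with $a=p=1$, into Eq. 20:

$$W\le2S_1+r+h^2\Big[\frac2y+\frac12-\ln2+\frac12\ln y\Big]\le2S_1+r+h^2\Big[\frac2y-\frac12\Big].\tag{22}$$

Now use Eq. 14 with $\theta=2\alpha$ fixed by $1-\cos\theta=y$. Then $\alpha<\pi/6$, and

$$\frac1{\alpha^2}\ge\frac1{\sin^2\alpha}-\frac{\alpha^2}{3\sin^2\alpha}\ge\frac2y-\frac12 .$$

Consequently

$$2\int_{|\xi|>1}D\,d\xi\ \ge\ \frac{R+h^2\ln y}{\alpha^2}=\frac{h^2+r}{\alpha^2}\ \ge\ r+h^2\Big[\frac2y-\frac12\Big].\tag{23}$$

Since $S\ge S_1+\int_{|\xi|>1}D\,d\xi$, Eqs. 22 and 23 give $W\le2S$. This completes the proof of Eq. 7.

We turn to the two limits in Eq. 8, for which $h=\Delta$. By convexity, $G/J$ decreases as $J\downarrow0$. Its limit is the product state value $h^2/2E^2$, because $G\ge0$ forces the density of excited sites below $J/\pi E$. Monotone convergence and scaling then give $\int G\,d\xi=\frac\pi2Jh\,[1+o(1)]$ as $J/h\to0$. Equation 15 confines the maximizing $\Delta$ to a compact interval away from zero, so $\Delta\to\Delta_0$.

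Second order perturbation theory and convexity give $D_L\le J\langle\mathcal T\rangle/L\le G_L(2J)-G_L(J)$, where $G_L$ is the gain of the finite chain. Joining chains in their positive ground states can only lower the energy, so $0\le G_L\le G$ and the limit in $L$ passes under the integral. Hence $E_J\le\frac\pi2N_0J\Delta_0[1+o(1)]$. Taking $\Delta=\Delta_0$ in Eq. 6 gives $U-U_0\ge\frac\pi2N_0J\Delta_0[1+o(1)]$. With Eq. 7 this proves the first limit, so no constant below one is possible.

For the second limit set $J=1$. By Eqs. 20 and 21, the bracket in Eq. 6 is positive for sufficiently small $\Delta$, so the maximizing $h$ is nonzero. Equation 15 then requires $h\ln(h/\Delta_0)\le4+7h/2$, so $h\to0$ as $\Delta_0\to0$.

Divide a chain into cells of $\ell$ sites, with $4\le\ell h^{2/5}\le5$. In each cell superpose with equal weights the vacuum and one boson of amplitude $\sqrt{2/\ell}\,\sin(\pi l/\ell)$. The energy per cell is

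$$\xi-\cos\frac\pi\ell-h\sqrt{\frac2\ell}\,\cot\frac\pi{2\ell}\ \le\ s+\frac{\pi^2}{2\ell^2}-h\sqrt{\frac\ell2}\,.$$

Thus $C\ge h^{6/5}/10$ for $0\le s\le h^{4/5}/2$. On this interval Eq. 14, with $1-\cos\theta=10h^{4/5}$, gives $D\ge\mathrm{const}\cdot h^{2/5}$. Therefore

$$S\ge\mathrm{const}\cdot h^{6/5}.\tag{24}$$

On the other hand, Eq. 19 with $a=2+h$, together with the tail estimate preceding Eq. 15, gives $W\le2S/p^2+O(ph^{4/3})$. Moreover $U/N_0\le W+h^2(\frac12+\ln\frac1h)$ once $\Delta_0\le1$. By Eq. 24, $\limsup U/E_J\le2/p^2$ for every $p$, which proves the second limit.

The hypothesis of [1] is that tunneling supplies nearly all of the binding, so that $U_0/U\to0$. By Eqs. 6 and 15 this can occur only if $\Delta_0/J\to0$. In that limit the isotropic model has a $\lambda_c$ shorter than the prediction of [1] by an unbounded factor.

To compare with experiment, let $\lambda_{\rm ILT}$ be that prediction, namely Eq. 1 with $U$ in place of $E_J$. For any form factor and any tunneling strength, Eq. 7 reads

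$$\frac{U-U_0}U\le2\Big(\frac{\lambda_{\rm ILT}}{\lambda_c}\Big)^2 .\tag{25}$$

In 214 the two lengths are comparable [1, 6], and a large interlayer share is allowed. The inequality runs in one direction only, so it does not require such a share.

In Hg 1201, vortex imaging gives $\lambda_c\simeq8\,\mu$m ([4], as quoted in [6]), against $\lambda_{\rm ILT}\simeq1\,\mu$m [1]. The interlayer share in these crystals is then at most about 3%.

In Tl 2201, $\lambda_c\simeq17\,\mu$m [2, 3] and $\lambda_{\rm ILT}\simeq0.8\,\mu$m [1], so the share is below 0.5%. Shares of this order were inferred in [2–4] by assuming the equality, and Eq. 25 removes that assumption. The percentages inherit the uncertainty in $U$ discussed in [6], but the absolute bound needs no specific heat data. With $d=11.6$ Å it is $U-U_0\le4.5\times10^3$ erg/cm³.

&nbsp;

In the pair tunneling model, then, a long $c$-axis penetration depth does exclude a large interlayer condensation energy, however strong the quantum fluctuations of the tunneling term. The proof concerns Eq. 2 at zero temperature with a wide flat band. It does not cover general correlated planes, single-electron hopping, or a tunneling amplitude that changes at the transition. The best constant valid at all couplings lies between one and two, and we have not determined it.

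---

[1] P. W. Anderson, Science **279**, 1196 (1998); cond-mat/9801267.

[2] K. A. Moler et al., Science **279**, 1193 (1998).

[3] A. A. Tsvetkov et al., Nature **395**, 360 (1998).

[4] J. R. Kirtley, K. A. Moler, G. Villard and A. Maignan, Phys. Rev. Lett. **81**, 2140 (1998).

[5] S. Chakravarty, Eur. Phys. J. B **5**, 337 (1998).

[6] S. Chakravarty, H.-Y. Kee and E. Abrahams, Phys. Rev. Lett. **82**, 2366 (1999); see also cond-mat/0211613.

[7] S. Chakravarty, A. Sudbø, P. W. Anderson and S. Strong, Science **261**, 337 (1993).

[8] S. K. Sarker and P. W. Anderson, cond-mat/9704123.

[9] G. Baskaran, in *Selected Topics in Mathematical Physics*, edited by R. Sridhar et al. (Allied, 1995), p. 200; see also V. N. Muthukumar and G. Baskaran, cond-mat/9403078.

[10] N. N. Bogolubov, Jr., Physica **32**, 933 (1966).

[11] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[12] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

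[13] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[14] L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.
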